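\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Analytical Study of Evaporative Cooling in the Space Station:\\ Sharp Vibration Limits for Every Ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how vibration and magnetic tuning affect deep cooling in a space station. Earlier simulations of a fixed power ramp found heavy atom loss unless the vibration was reduced tenfold, and reached 8~pK in a run that avoided such loss. Between 0.1 and 100~Hz, the vibration requirement of the International Space Station corresponds to an Ohmic spectrum. For such noise we prove that every ramp of a harmonic trap, fast or slow, adds at least $\Gamma t$ quanta of phase-space area per axis, up to explicit cutoff corrections. Here $\Gamma=5.6$~s$^{-1}$ for $^{85}$Rb, and slow ramps attain the bound. This gives limits on atom retention for all ramps and scattering lengths. After 5~s at this vibration level, no second stage can bring an ideal condensate below 10.5~pK within an rms extent of 82.5~$\mu$m. A Feshbach-tuned stage lasting 0.12~s overcomes this limit. In Gross--Pitaevskii theory it releases $4\times10^5$ atoms at no more than 2.7~pK in every shot, or 0.44~pK with three times the extent.
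\end{abstract}

\maketitle

\section{Introduction}

Microgravity allows the weak traps and long expansions needed for picokelvin temperatures. Matter-wave lensing has reached 38~pK in a drop tower \cite{deppner} and about 100~pK on the International Space Station (ISS) \cite{gaaloul}. In 2026 a trap quench on the ISS gave 78~pK in the imaging plane, with 15~pK inferred along two eigenaxes \cite{muller}. Two-stage crossed-beam cooling (TSC) \cite{wang} is an all-optical route, in which evaporation in narrow beams is followed by decompression in wide ones.

Weak traps are sensitive to vibration. Fan \emph{et al.} \cite{fan,review} simulated a fixed evaporation ramp, one vibration frequency at a time, and concluded that ISS accelerations must be reduced at least tenfold. Their simulated TSC sequence reached 8~pK with $4\times10^5$ $^{85}$Rb atoms in a run without large vibration losses. This leaves open whether a better ramp would remove the losses. Noise heating and escape have been analyzed for static traps \cite{savard,ryan}, and particular protocols have been optimized against noise \cite{lu}. We know of no bound on vibration excitation that covers all ramps. In the second section we derive a sharp one and apply it to atom loss.

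A Feshbach resonance supplies another control, which has been used to speed up evaporation \cite{fan} and to improve collimation \cite{herbst}. In the third section we show that it can hardly change the absorbed power, even in an anharmonic trap, and that its real benefit is a larger cloud. In the fourth section we derive a vibration-limited temperature for the ideal gas and construct a tuned second stage that goes below it. All numbers are evaluations of the formulas derived here.

\section{Theory of Mechanical Vibration Effects}

We keep the mechanical model of Fan \emph{et al.}, a harmonic trap attached rigidly to the station. Its axes are fixed and its frequencies are programmed in advance, without feedback. Interactions depend only on relative coordinates. If the station accelerates by $\xi(t)$ along one axis, define the sloshing coordinate $q$ by
\begin{equation}
\ddot q+\omega^2(t)q=-\xi(t),\qquad q(0)=\dot q(0)=0 .
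\label{eq:q}
\end{equation}
Measuring all positions from $q$ removes $\xi$ from the classical equations of motion. Together with a phase factor, it also removes $\xi$ from the Schr\"odinger and Gross--Pitaevskii (GP) equations. This is the harmonic potential theorem \cite{dobson}: vibration shifts the whole gas by $(q,\dot q)$ in phase space.

We take the three components of $\xi$ to be independent, centered, stationary Gaussian processes with two-sided spectrum $S$. An overbar denotes the average over shots. With $\hat k(\Omega)=\int k(t)e^{-i\Omega t}dt$,
\begin{equation}
\overline{\Big|\int k\,\xi\,dt\Big|^2}=\int S(\Omega)|\hat k(\Omega)|^2\frac{d\Omega}{2\pi}.
\label{eq:var}
\end{equation}

The ISS requirement \cite{iss} limits the rms acceleration in each one-third-octave band. The limit is $1.6\,\mu g$ from 0.01 to 0.1~Hz, $16\,\mu g$ times the center frequency in Hz up to 100~Hz, and $1600\,\mu g$ up to 300~Hz. An Ohmic spectrum $S=\kappa|\Omega|$ has band variance $\kappa\Omega^2(2^{1/3}-2^{-1/3})/2\pi$. It therefore reproduces the middle range, with $\kappa=8.40\times10^{-9}$~m$^2$s$^{-2}$. We define
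\begin{equation}
\Gamma=\frac{m\kappa}{2\hbar},\qquad \Omega_c=2\pi\times100~\text{Hz},
\end{equation}
so that $\Gamma=5.62$~s$^{-1}$ for $^{85}$Rb. Our lower bounds on excitation assume only
\begin{equation}
S(\Omega)\ge\kappa|h(\Omega)|,\qquad h(\Omega)=\frac{\Omega}{1+\Omega^2/\Omega_c^2}.
\label{eq:L}
\end{equation}
The protocol of Sec.~\ref{sec:tsc} assumes only
\begin{equation}
S(\Omega)\le\kappa\min\big(|\Omega|,\Omega_c^2/|\Omega|\big)+S_0(\Omega),
\label{eq:U}
\end{equation}
where $S_0\ge0$ is supported below 0.1~Hz and has total variance at most $\xi_0^2$. The value $\xi_0=6\,\mu g$ covers all the low bands.

The right side of Eq.~(\ref{eq:U}) satisfies both conditions. We assign it to each axis and call it the reference spectrum. It models broadband noise at the requirement level, and is neither a measured spectrum nor the single-tone input of Fan \emph{et al.} Our formulas hold for every $\kappa$.

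\subsection{A sum rule for all ramps}

Let $\Sigma$ be the covariance matrix of $(q,\dot q)$ at time $t$. The added phase-space area, in quanta, is
\begin{equation}
n(t)=\frac m\hbar\sqrt{\det\Sigma}.
\end{equation}
The mean sloshing energy in a final trap of frequency $\omega$ is at least $\hbar\omega n$. In a static trap, the standard heating rate $mS(\omega)/2$ \cite{savard} gives $\dot n=\Gamma$ for Ohmic noise. Modulating the trap cannot improve on this rate.

\textbf{Result 1.} \emph{Assume Eq.~(\ref{eq:L}). For every schedule with $|\omega^2(t)|\le\omega_m^2<\Omega_c^2$, including jumps, free flight and expulsive intervals,}
\begin{equation}
n(t)\ge n_0\equiv\Gamma\Big[(1-\gamma)t-\frac{2}{\Omega_c}\Big],\quad
\gamma=\frac{\omega_m^2}{\Omega_c^2-\omega_m^2}.
\label{eq:main}
\end{equation}
\emph{If $S=\kappa|h|$, any smooth positive ramp stretched to a long duration $t$ has $n(t)\le\Gamma(1+\gamma)t+O(1)$.}

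To prove this, take a complex solution of $\ddot u+\omega^2u=0$ with Wronskian $\mathrm{Im}(u^*\dot u)=1$. Equation~(\ref{eq:q}) gives
\begin{equation}
\zeta\equiv u\dot q-\dot uq=-\int_0^tu\,\xi\,dt' .
\end{equation}
The map $B:(q,\dot q)\mapsto(\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta)$ has determinant one, and every real matrix of determinant one arises from some $u$. The infimum of $\mathrm{Tr}\,B\Sigma B^T$ over such matrices is $2\sqrt{\det\Sigma}$. Hence
\begin{equation}
n(t)=\frac{m}{2\hbar}\inf_u\overline{|\zeta|^2}.
\label{eq:inf}
\end{equation}

Let $\hat u$ be the transform of $u$ restricted to $[0,t]$. We bound the even function $S$ from below by the odd function $\kappa h$. The inverse transform of $h$ is $\tfrac i2\Omega_c^2\,\mathrm{sgn}(\tau)e^{-\Omega_c|\tau|}$. Combining the two time orderings, we find $\overline{|\zeta|^2}\ge\kappa J$, where
\begin{align}
J&=\int h|\hat u|^2\frac{d\Omega}{2\pi}\nonumber\\
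&=\Omega_c^2\int_0^tdt'\int_0^{t-t'}d\tau\,e^{-\Omega_c\tau}G(t'+\tau,t')
\label{eq:J}
\end{align}
and $G(t'',t')=\mathrm{Im}[u^*(t')u(t'')]$. As a function of $t''$, $G$ solves the oscillator equation with value 0 and slope 1 at $t'$. It is thus the Green function, and $J$ does not depend on $u$.

Iterating the integral equation
\[
G(t'+\tau,t')=\tau-\int_0^\tau(\tau-s)\,\omega^2(t'+s)\,G(t'+s,t')\,ds
\]
gives $|G-\tau|\le\sinh(\omega_m\tau)/\omega_m-\tau$. This remainder changes $J$ by at most $\gamma t$. The leading term $G=\tau$ contributes
\[
\Omega_c^2\int_0^t(t-\tau)\,\tau e^{-\Omega_c\tau}d\tau .
\]
This is at most $t$. It is at least $t-2/\Omega_c$, because extending the integral to infinity only adds a negative part. Therefore
\begin{equation}
(1-\gamma)t-2/\Omega_c\le J\le(1+\gamma)t ,
\label{eq:Jb}
\end{equation}
and Eq.~(\ref{eq:main}) follows.

For the second statement, $S=\kappa|h|$ gives the identity
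\[
\overline{|\zeta|^2}=\kappa J+2\kappa\int_{\Omega<0}|h||\hat u|^2\frac{d\Omega}{2\pi}.
\]
For a stretched ramp, the Liouville--Green theorem \cite{olver} supplies a normalized solution $u=\omega^{-1/2}\exp(i\int\omega)+O(1/t)$, uniformly on $[0,t]$. The error has squared norm $O(1/t)$, and $h$ is bounded. For $\Omega<0$, one integration by parts bounds the transform of the leading term by $C/(\min\omega+|\Omega|)$, with $C$ independent of $t$. The last integral is therefore $O(1)$. Equations~(\ref{eq:inf}) and (\ref{eq:Jb}) complete the proof.

\subsection{Limits on the number of atoms}

We now treat the atoms classically, as in the simulations. An atom counts as trapped at time $t$ if its energy
\[
\varepsilon(\bm r,\bm v)=\tfrac m2\sum_\alpha(v_\alpha^2+\omega_\alpha^2x_\alpha^2)
\]
is at most the depth $U$. Let $\omega_g>0$ be the geometric mean of the final frequencies, and put
\begin{equation}
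F(y)=1-e^{-y}(1+y+y^2/2)\le y^3/6 .
\end{equation}

\textbf{Result 2.} \emph{Let the hypotheses of Eq.~(\ref{eq:main}) hold on each axis, with $n_0>0$.}

\emph{(a) Let the initial state be independent of the vibration. Suppose that atoms are removed only at the end, or that they do not collide. Then, for every ramp,}
\begin{equation}
\overline{N(t)}/N(0)\le F\big(U/\hbar\omega_gn_0\big).
\label{eq:lossa}
\end{equation}

\emph{(b) Let the frequencies be nonincreasing, and let the initial energy per atom be at most $\varepsilon_0$. Allow elastic point collisions with any cross section, and removal of atoms by any rule. Then, for $0<f\le1$,}
\begin{equation}
\Pr\Big[\frac{N(t)}{N(0)}\ge f\Big]\le
F\bigg(\frac{(\sqrt U+\sqrt{\varepsilon_0/f})^2}{\hbar\omega_gn_0}\bigg).
\label{eq:lossb}
\end{equation}

The vector $(\bm q,\dot{\bm q})$ is Gaussian in six dimensions, with covariance determinant $d\ge(\hbar n_0/m)^6$. Among sets of a given volume, a centered covariance ellipsoid has the largest probability. The one with probability $F(y)$ has volume $(2\pi y)^3\sqrt d/6$. The set $\varepsilon\le E$ has volume $(2\pi E/m\omega_g)^3/6$. Every translate of this set therefore has probability at most $F(E/\hbar\omega_gn_0)$.

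Without removal, the phase point of an atom is its vibration-free value plus the independent vector $(\bm q,\dot{\bm q})$. Without collisions, early removal can only lower the count. This proves (a).

For (b), sum $\varepsilon(\bm r_i-\bm q,\bm v_i-\dot{\bm q})$ over the atoms still present. Vibration and collisions leave this sum unchanged, while decompression and removal lower it. It never exceeds $N(0)\varepsilon_0$. Write $E_q=\varepsilon(\bm q,\dot{\bm q})$. Since $\sqrt\varepsilon$ is a norm, each trapped atom contributes at least $(\sqrt{E_q}-\sqrt U)_+^2$. Retaining a fraction $f$ thus requires $\sqrt{E_q}\le\sqrt U+\sqrt{\varepsilon_0/f}$, which proves (b).

By Result 1, Eq.~(\ref{eq:lossa}) approaches equality for a pointlike cloud in a slow isotropic ramp with $S=\kappa|h|$ and $\gamma\to0$. The tolerance to vibration is therefore set by one number, $U/(\hbar\omega_g\Gamma t)$.

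Consider the 10~s second stage of Fan \emph{et al.}, with waist $w=350~\mu$m. The power falls from 650~mW by a factor $1001^{1.19}$. We scale their quoted trap frequencies using $\omega^2\propto P/(mw^4)$. The largest frequency is then 9.5~Hz, and the final values are $\omega_x=0.690$~s$^{-1}$ and $\omega_g=0.774$~s$^{-1}$. The escape depth is $U=m\omega_x^2w^2/4=k_B\times149$~pK.

At the reference level $n_0>55.6$, so Eq.~(\ref{eq:lossa}) keeps the mean trapped fraction below $1.2\%$. This applies to every 10~s ramp with the same final trap and at most the same peak power. Retaining $90\%$ needs $y\ge5.32$, and hence at least a 3.4-fold reduction in acceleration. Evaporation does not protect the final cloud either. If an 8~pK gas, with $\varepsilon_0=k_B\times24$~pK, is held in that trap for 10~s, Eq.~(\ref{eq:lossb}) limits the probability of keeping half of it to about $0.1$.

The slow-ramp law also suggests why a tenfold reduction appeared in the simulations. Their 5~s evaporation ramp ends at 0.71~Hz. The estimate $\overline{q^2}\approx\hbar\Gamma t/m\omega$ gives an rms displacement near $70~\mu$m, while the trap radius is $42~\mu$m. A tenfold reduction brings it to $7~\mu$m.

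\section{Theory of Magnetically Tuned Cooling}

We first ask whether interactions can reduce the absorbed power once the trap is anharmonic. We then bound their effect on the size and kinetic energy of a condensate.

\subsection{Analysis of the absorbed power}

Consider a smooth confining potential $V$ and a stationary many-body state whose populations $p_j$ do not increase with energy. The following averages, assumed finite, involve only the normalized density profile:
\begin{equation}
\omega_*^2=\frac{\langle\partial_x^2V\rangle}{m},\qquad
\theta=\frac{\langle\partial_x^2V\rangle}{\langle|\nabla\partial_xV|^2\rangle^{1/2}}\le1 .
\end{equation}

\textbf{Result 3.} \emph{Let $\kappa|h|\le S\le\kappa|\Omega|$. For any interaction, the golden-rule power $Q$ absorbed per atom from vibration along $x$ satisfies}
\begin{equation}
\theta-\frac{\omega_*^2}{\theta\,\Omega_c^2}\le\frac{Q}{\hbar\omega_*\Gamma}\le1 .
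\label{eq:Q}
\end{equation}

We use the sum-rule method familiar from collective modes \cite{stringari}. Put $X=\sum_ix_i$. To each transition frequency $\omega_{kj}>0$ assign the nonnegative weight
\[
\frac{2m}{N\hbar}(p_j-p_k)\,\omega_{kj}|X_{jk}|^2 .
\]
Call this measure $\nu$ and its moments $\nu_r$. The transition rates $(m/\hbar)^2|X_{jk}|^2S(\omega_{kj})$ give $Q=\frac m2\int S\,d\nu$.

For a Hermitian operator $O$,
\[
\langle[O,[H,O]]\rangle=2\hbar\sum_{\omega_{kj}>0}(p_j-p_k)\,\omega_{kj}|O_{jk}|^2 .
\]
Apply this to $X$, to $m\dot X=\sum_ip_{x,i}$ and to $m\ddot X=-\sum_i\partial_xV(\bm r_i)$. The interaction commutes with all three, so
\[
\nu_0=1,\qquad\nu_2=\omega_*^2,\qquad\nu_4=\omega_*^4/\theta^2 .
\]
H\"older's inequality gives $\nu_2^{3/2}\nu_4^{-1/2}\le\nu_1\le\nu_2^{1/2}$ and $\nu_3\le(\nu_2\nu_4)^{1/2}$. Since $h\ge\Omega-\Omega^3/\Omega_c^2$ for $\Omega>0$, Eq.~(\ref{eq:Q}) follows.

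For a cloud of size $\sigma$ at the center of a symmetric well of width $w$, we have $1-\theta=O(\sigma^4/w^4)$. At second order in the vibration, such a cloud absorbs almost exactly $\Gamma$ quanta per atom, axis and unit time, whatever its scattering length.

\subsection{Results of cloud enlargement by magnetic tuning}

Take the GP ground state of $N$ atoms with scattering length $a>0$ in an isotropic trap of frequency $\omega_0$. Define
\begin{gather}
l=\sqrt{\frac{\hbar}{m\omega_0}},\quad
\lambda=\Big(\frac{15Na}{l}\Big)^{1/5},\quad
\delta=\Big(\frac{10}{\lambda^4}\Big)^{1/3},\nonumber\\
\Delta=\frac{15}{8\lambda^2}\Big(\ln\frac4\delta-\frac13+\frac{8\delta}{3}\Big).
\end{gather}
The kinetic energy per atom is known to behave as $\frac52\hbar\omega_0\lambda^{-2}\ln\lambda$ for large $\lambda$ \cite{dalfovo}. We need a version that holds at finite $\lambda$.

\textbf{Result 4.} \emph{For $\lambda\ge3$, the kinetic energy per atom $K$ and the position variance satisfy}
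\begin{equation}
K\le\Delta\,\hbar\omega_0,\qquad
\langle x^2\rangle\le l^2\Big(\frac{\lambda^2}{7}+\frac{2\Delta}{5}\Big).
\label{eq:GP}
\end{equation}

Use oscillator units, with $y=1-r^2/\lambda^2$ and $c=15/(8\pi\lambda^3)$. The Thomas--Fermi density is $\rho_0=cy_+$, and $c\,d^3r=\frac{15}4\sqrt{1-y}\,dy$. For any normalized density $\rho$, completing the square shows that the trap energy $E_V$ and interaction energy $E_I$ obey
\begin{equation}
E_V+E_I=\frac{5\lambda^2}{14}+\frac{\lambda^2}{2}\int\Big[\frac{(\rho-\rho_0)^2}{2c}+(-y)_+\rho\Big]d^3r .
\label{eq:square}
\end{equation}

Let $\chi(y)=(y+\delta)^2/4\delta$ for $|y|\le\delta$, and $\chi=y_+$ elsewhere. Here $\delta\le1/2$. The density $c\chi$ has mass $1+\eta$ with $0\le\eta\le5\delta^2/8$. We take $\rho=c\chi/(1+\eta)$ as the trial density. Its kinetic energy is at most
\begin{align*}
&\frac{15}{8\lambda^2}\Big[\int_\delta^1\frac{(1-y)^{3/2}}{y}dy+\frac1\delta\int_{-\delta}^{\delta}(1-y)^{3/2}dy\Big]\\
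&\qquad\le\frac{15}{8\lambda^2}\Big(\ln\frac4\delta-\frac23+2\delta\Big),
\end{align*}
because the two terms in brackets are at most $\ln(4/\delta)-8/3+3\delta/2$ and $2+\delta^2/2$.

Next, $c\chi\ge\rho_0$ implies $(\rho-\rho_0)^2\le(c\chi-\rho_0)^2+\eta^2\rho_0^2$. We also have $\frac12\int(\chi-y_+)^2dy=\delta^3/80$ and $\int(-y)_+\chi\,dy=\delta^3/48$. The last term of Eq.~(\ref{eq:square}) is thus at most
\[
\frac{\lambda^2\delta^3}{16}\sqrt{1+\delta}+\frac{\eta^2\lambda^2}{7}\le\frac{\lambda^2\delta^3}{16}(1+2\delta).
\]
These two bounds add up to $\Delta$, so the ground-state energy obeys $E\le5\lambda^2/14+\Delta$. Equation~(\ref{eq:square}) then gives $K\le\Delta$. The virial identity $2K-2E_V+3E_I=0$ gives $E_V=(3E-K)/5\le3E/5$. With $\langle x^2\rangle=2E_V/3$, this proves Eq.~(\ref{eq:GP}).

Repulsion thus widens the cloud and narrows its momentum distribution, while Eq.~(\ref{eq:q}) is unchanged. We now use this difference.

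\section{Theory of the TSC Process in the Space Station}
\label{sec:tsc}

We compare second stages under common conditions. At $t=0$ the gas is a pure condensate in the ground state of an isotropic trap $\omega_0$. It is held there under vibration for a time $t_1$. By Result 1, this gives it the undamped sloshing of a slow first stage of the same length. A second stage follows, and the gas is released at $t_f$.

The temperature is defined by $k_BT=\sum_\alpha\mathrm{Var}(p_\alpha)/3m$ within one shot, as in lensing experiments. The finite size of the trap enters through a limit on the rms extent along each axis, sloshing included:
\begin{equation}
\overline{\langle x^2\rangle}\le D^2\qquad(0\le t\le t_f).
\label{eq:D}
\end{equation}
The uncertainty relation alone requires $T\ge T_H\equiv\hbar^2/(4mk_BD^2)$.

\subsection{Lowest temperature without interactions}

\textbf{Result 5.} \emph{Assume Eqs.~(\ref{eq:L}) and (\ref{eq:D}), with $a=0$ and $t_1>7\pi/\omega_0$. Every harmonic second stage, of any strength and duration, has}
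\begin{equation}
T\ge T_H(1+2\Gamma t_*),\qquad t_*=\frac{t_1-7\pi/\omega_0}{1+\omega_0^2/\Omega_c^2}.
\label{eq:floor}
\end{equation}

Write $q(t_f)=-\int_0^{t_f}k\,\xi\,dt$ with $k(t)=G(t_f,t)$. During the hold, $k=(A/\omega_0)\cos(\omega_0t+\varphi)$ for some $A>0$. The vibration-free position at release is $-\dot k(0)x(0)+k(0)p(0)/m$, whose variance is $\sigma^2=A^2l^2/2$.

The noise is correlated in time, so we must exclude a cancellation between the two stages. For any real test function $\Phi$, the Cauchy--Schwarz inequality gives
\begin{align}
\Big(\int k\dot\Phi\,dt\Big)^2&\le\overline{q^2}\int\frac{\Omega^2|\hat\Phi|^2}{S}\frac{d\Omega}{2\pi}\nonumber\\
&\le\frac{\overline{q^2}}{\kappa}\Big(\|\Phi\|\|\dot\Phi\|+\frac{\|\dot\Phi\|\|\ddot\Phi\|}{\Omega_c^2}\Big).
\label{eq:dual}
\end{align}
The norms are in $L^2$, and we used $\kappa\Omega^2/S\le|\Omega|+|\Omega|^3/\Omega_c^2$.

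Choose $\Phi=\sin(\omega_0t+\varphi)$ between the first and last extrema of this sine that lie at least $\pi/2\omega_0$ inside $[0,t_1]$. Their separation is $L\ge t_1-3\pi/\omega_0$. Beyond each of them, continue $\Phi$ as $\pm\cos^2\omega_0\tau$ up to the distance $\tau=\pi/2\omega_0$, and then as zero.

On these end pieces $k\dot\Phi\ge0$, so $\int k\dot\Phi\,dt\ge AL/2$. Direct integration gives $\|\Phi^{(j)}\|^2\le\omega_0^{2j}(L+4\pi/\omega_0)/2$ for $j=0,1,2$. Equation~(\ref{eq:dual}) now yields
\[
\overline{q^2}\ge\frac{\kappa A^2}{2\omega_0(1+\omega_0^2/\Omega_c^2)}\,\frac{L^2}{L+4\pi/\omega_0}\ge A^2l^2\Gamma t_* .
\]
Hence $D^2\ge\sigma^2(1+2\Gamma t_*)$. The relation $\mathrm{Var}(p)\ge\hbar^2/4\sigma^2$ on each axis proves Eq.~(\ref{eq:floor}).

\subsection{A magnetically tuned second stage}

We combine a trap quench \cite{herbst,muller} with the known self-similar GP solution for a tuned scattering length \cite{muga}. Choose a magnification $M>1$. At $t_1$, lower the frequency suddenly to $\omega_2=\omega_0/M$. For $\tau=t-t_1$ up to $t_2=\pi/2\omega_2$, set
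\begin{equation}
a(t)=a(0)\,b,\qquad b^2=\cos^2\omega_2\tau+M^2\sin^2\omega_2\tau .
\label{eq:b}
\end{equation}
At $t_f=t_1+t_2$, switch off the trap and tune $a$ to zero. For $^{85}$Rb, the required values of $a$ lie between the resonance at 155~G and the zero crossing near 166~G \cite{cornish}.

\textbf{Result 6.} \emph{Assume Eq.~(\ref{eq:U}), $\omega_0\ge2\pi\times0.2$~Hz, and $\lambda\ge3$ at $t=0$. In GP theory, every shot has}
\begin{equation}
k_BT\le\frac{2\Delta\,\hbar\omega_0}{3M^2}.
\label{eq:T}
\end{equation}
\emph{At all times up to $t_f$,}
\begin{equation}
\overline{\langle x^2\rangle}\le M^2l^2\Big(\frac{\lambda^2}{7}+\frac{2\Delta}{5}+n_+\Big),
\label{eq:size}
\end{equation}
\emph{where}
\begin{align}
n_+={}&\Gamma\Bigg[\sqrt{t_f+\frac2{\omega_0}}+\sqrt{\frac{1+\ln(1+\Omega_c^2/\omega_0^2)}{\pi\omega_0}}\Bigg]^2\nonumber\\
&+\Big[\frac{\xi_0(M+3)}{\omega_0^2l}\Big]^2 .
\label{eq:nplus}
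\end{align}

Let $\phi$ be the real initial ground state, with chemical potential $\mu$. The function $b$ satisfies $\ddot b+\omega_2^2b=\omega_0^2/b^3$. Substitution shows that the vibration-free GP equation is solved exactly by
\[
\psi=b^{-3/2}\phi(\bm r/b)\exp\Big(\frac{im\dot br^2}{2\hbar b}-\frac{i\mu}{\hbar}\int\frac{dt}{b^2}\Big).
\]
At release $b=M$ and $\dot b=0$, so the kinetic energy is $K/M^2$. Vibration only shifts this state in phase space, and the later free flight preserves its momentum distribution. Result 4 therefore gives Eq.~(\ref{eq:T}) and the first two terms of Eq.~(\ref{eq:size}).

It remains to show $\overline{q^2(t)}\le M^2l^2n_+$. Fix $t\le t_f$ and put $k(t')=G(t,t')$ on $[0,t]$. In the second stage, $k=\sin[\omega_2(t-t')]/\omega_2$. During the hold, $k$ is a sinusoid of amplitude at most $M/\omega_0$.

Extend $k$ to a continuous function $k_e$, equal to $k(0)e^{\omega_0t'}$ for $t'<0$ and to zero for $t'>t$. The negative times, the hold and the second stage give, in that order,
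\[
\omega_0^2\|k_e\|^2,\ \|\dot k_e\|^2\le\frac{M^2}{2}\Big[\frac1{\omega_0}+\Big(t_1+\frac1{\omega_0}\Big)+t_2\Big].
\]
For the first term of Eq.~(\ref{eq:U}), the variance (\ref{eq:var}) associated with $k_e$ is thus at most
\[
\kappa\|k_e\|\|\dot k_e\|\le M^2l^2\Gamma(t_f+2/\omega_0).
\]
The variance associated with the added exponential is at most
\begin{align*}
&\frac{M^2\kappa}{\pi\omega_0^2}\Big[\int_0^{\Omega_c}\frac{\Omega\,d\Omega}{\Omega^2+\omega_0^2}+\int_{\Omega_c}^\infty\frac{\Omega_c^2\,d\Omega}{\Omega^3}\Big]\\
&\qquad=M^2l^2\Gamma\,\frac{1+\ln(1+\Omega_c^2/\omega_0^2)}{\pi\omega_0}.
\end{align*}
The triangle inequality gives the first line of Eq.~(\ref{eq:nplus}).

On the support of $S_0$ we have $|\Omega|\le\omega_0/2$. There the hold contributes at most
\[
\frac M{\omega_0}\Big(\frac1{\omega_0-|\Omega|}+\frac1{\omega_0+|\Omega|}\Big)\le\frac{3M}{\omega_0^2}
\]
to $|\hat k|$, and the second stage at most $1/\omega_2^2=M^2/\omega_0^2$. This gives the second line and completes the proof.

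When $D^2$ equals the right side of Eq.~(\ref{eq:size}), we obtain
\begin{equation}
\frac{T}{T_H}\le\frac{8\Delta}{3}\Big(\frac{\lambda^2}7+\frac{2\Delta}5+n_+\Big).
\end{equation}
Each sloshing quantum costs an ideal gas at least $2T_H$, by Eq.~(\ref{eq:floor}). It costs the tuned gas at most $(8\Delta/3)T_H$, which falls as $\lambda^{-2}\ln\lambda$. Once $\lambda^2\gtrsim n_+$, the temperature is within a factor $O(\ln\lambda)$ of the vibration-free limit $T_H$.

\begin{table}[!htbp]
\caption{\label{tab}Second stage at the reference vibration level, for $4\times10^5$ $^{85}$Rb atoms, $\omega_0=2\pi\times6$~Hz, $l=4.454~\mu$m and $t_1=5$~s. Here $a_0$ is the Bohr radius.}
\begin{ruledtabular}
\begin{tabular}{lll}
Allowed extent $D$ ($\mu$m) & 82.5 & 247.5\\
\hline
$M$ & 2.8 & 8.5\\
$a(0)/a_0$ & 350 & 115\\
Largest $a/a_0$ & 980 & 978\\
$\lambda$ & 7.58 & 6.06\\
$\Delta$ & 0.1102 & 0.1636\\
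$n_+$ & 35.4 & 36.9\\
Duration $t_2$ (s) & 0.12 & 0.35\\
Extent, Eq.~(\ref{eq:size}) ($\mu$m) & 82.4 & 246\\
\hline
$T_H$ (pK) & 0.21 & 0.023\\
Ideal gas, Eq.~(\ref{eq:floor}) (pK) & $\ge10.5$ & $\ge1.17$\\
Tuned gas, Eq.~(\ref{eq:T}) (pK) & $\le2.7$ & $\le0.44$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} uses the atom number and first-stage duration of Fan \emph{et al.}, and scattering lengths within the range they considered. We set $D$ to one third of the radius $w/\sqrt2$ at which the parabola reaches the escape depth. The two columns correspond to their waist of $350~\mu$m and to $1.05$~mm. At their waist, the tuned stage gives at most 2.7~pK in 0.12~s, compared with their 8~pK in 10~s.

The models behind this comparison differ. Fan \emph{et al.} followed a classical gas through evaporation, whereas we assume that a condensate is available. We neglect thermal and quantum depletion, inelastic loss and magnetic-field curvature. The potential must be harmonic wherever the cloud goes, because anharmonicity causes aberrations \cite{schwersenz}. At these extents that calls for a shaped beam profile \cite{roy,herbst}. Spectral lines exceeding Eq.~(\ref{eq:U}) are not covered. Finally, the sloshing required by Result 1 survives as a random velocity of the whole cloud, about 0.3~mm/s per axis in the first column.

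\section{Conclusion}

We have replaced the ramp-specific tenfold criterion by a sharp law. Under Ohmic vibration, every programmed harmonic ramp well below the cutoff adds at least $\Gamma t$ quanta of phase-space area per axis, up to the corrections in Eq.~(\ref{eq:main}). Keeping the atoms through decompression then requires a depth of order $\hbar\omega_g\Gamma t$ or more, whatever the ramp shape or collision rate. Magnetic tuning cannot remove this input, but it enlarges the condensate relative to its sloshing. In GP theory, a tuned quarter-period expansion thereby beats every ideal-gas second stage under the same conditions. It reaches 2.7~pK, or 0.44~pK in a trap three times wider, with no reduction of the vibration below the ISS requirement level.

\end{document}
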